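\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of stability of radial, monotone vorticities \\ of 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi and Lim proved that nonnegative, radially non-increasing vorticities in $\R^2$ are stable under the Euler flow, in a norm that combines $L^p$ with the angular impulse. We give a short, self-contained proof of their theorems. It compares the classical impulse--Casimir invariant directly with that norm, using only the area of an annulus and the Cauchy--Schwarz inequality. No rearrangement, approximation or compactness argument is needed. For profiles without compact support, the same proof gives an explicit H\"older estimate and requires a finite second moment in place of a sixth.
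\end{abstract}

\section{Introduction}

A circular vortex whose vorticity decreases away from its center is one of the basic stable states of an ideal fluid. The purpose of this paper is to give an elementary proof of its stability in the whole plane, in the strong form obtained by Choi--Lim \cite{CL}.

The vorticity $\omega$ of a planar incompressible Euler flow solves
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $K(x)=(-x_2,x_1)/(2\pi|x|^2)$. Following \cite{CL}, we write
\[
J(f):=\int_{\R^2}|x|^2f(x)\,dx,\qquad \|g\|_{J_p}:=\|g\|_{L^p(\R^2)}+J(|g|),\quad p\in[1,\infty),
\]
for the angular impulse and the associated norm, and $B_R:=\{|x|<R\}$. Splitting the plane into $B_1$ and its complement, we see that
\begin{equation}\label{L1Jp}
\|g\|_{L^1}\le \pi^{1-\frac1p}\|g\|_{L^p}+J(|g|)\le\pi\|g\|_{J_p}.
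\end{equation}

We call $f$ \textit{admissible} if $f\in L^\infty(\R^2)$, $f\ge0$ and $J(f)<\infty$. Such a function is integrable. For admissible $\omega_0$, the problem \eqref{euler} has a unique global solution in the class of Yudovich \cite{Yu} (see also \cite[Ch.~8]{MB}). We use only the following standard facts about it: for each $t\ge0$, the function $\omega(t)$ is admissible, and\footnote{Indeed, $u$ is bounded and $\omega(t,X_t(y))=\omega_0(y)$, where $X_t$ is the area-preserving flow of $u$. This gives the statement on level sets. It also shows that $J(\omega(t))=\int|X_t(y)|^2\omega_0(y)\,dy$ is finite, with time derivative $2\iint x\cdot K(x-y)\,\omega(t,x)\omega(t,y)\,dxdy$. The last integral vanishes, since $K$ is odd and $z\cdot K(z)=0$.}
\begin{equation}\label{laws}
J(\omega(t))=J(\omega_0),\qquad |\{\omega(t)>s\}|=|\{\omega_0>s\}|\quad\text{for all }s>0.
\end{equation}

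\subsection{Main results}

By a \textit{monotone profile} we mean an admissible function $\zeta$ that is a non-increasing function of $|x|$. Being radial, it is a stationary solution of \eqref{euler}.

The model case is the circular patch. Its $L^1$-stability among patches is due to Wan--Pulvirenti \cite{WP} in a disk and to Sideris--Vega \cite{SV} in the plane. General monotone profiles in a disk were treated by Marchioro--Pulvirenti \cite{MP} and Burton \cite{Bu}. Our first aim is to reprove the following estimate, which is \cite[Theorem 1.2]{CL}. Its special case $\zeta=1_{B_1}$, $p=2$ gives \cite[Theorem 1.1]{CL}.

\begin{thm}[Compact support]\label{thmA}
Let $R,M>0$, and let $\zeta$ be a monotone profile supported in $B_R$ with $\|\zeta\|_{L^\infty}\le M$. Then for every admissible $\omega_0$ and every $p\in[1,\infty)$, the solution of \eqref{euler} obeys
\[
\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_p}\le C\Big[\|\omega_0-\zeta\|_{J_p}^{\frac1{2p}}+\|\omega_0-\zeta\|_{J_p}\Big],
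\]
where $C$ depends only on $R$ and $M$.
\end{thm}

For profiles with unbounded support, such as the Gaussian, \cite[Theorem 1.3]{CL} gives $J_p$-stability in the $\varepsilon$--$\delta$ sense, provided that $\int|x|^6\zeta\,dx<\infty$. Earlier, Lemou \cite[Theorem 3]{Le} had obtained a quantitative $L^1$ estimate in the plane assuming only $J(\zeta)<\infty$. He also explained \cite[Sec.~1.1]{Le} how a contradiction argument and the Br\'ezis--Lieb lemma then yield stability, without a rate, in the weighted $L^1$ norm. We obtain a rate in the full $J_p$-norm under the same moment assumption.

\begin{thm}[Arbitrary support]\label{thmB}
Let $L,M>0$, and let $\zeta$ be a monotone profile with $J(\zeta)\le L$ and $\|\zeta\|_{L^\infty}\le M$. Then for every admissible $\omega_0$ and every $p\in[1,\infty)$, the solution of \eqref{euler} obeys
\[
\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_p}\le C\Big[\|\omega_0-\zeta\|_{J_p}^{\frac1{4p}}+\|\omega_0-\zeta\|_{J_p}\Big],
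\]
where $C$ depends only on $L$ and $M$.
\end{thm}

A bounded nonnegative function with finite sixth moment has finite second moment, so Theorem \ref{thmB} contains \cite[Theorem 1.3]{CL}.

\begin{rmk}
The condition $J(\zeta)<\infty$ is the natural one: without it, no admissible $\omega_0$ lies at finite $J_p$-distance from $\zeta$. As in \cite{CL}, the constants involve neither $p$, nor $\|\omega_0\|_{L^\infty}$, nor the support of $\omega_0$. Also as in \cite{CL}, we need $\omega_0\ge0$; see \cite{ACJQ} for a recent discussion of this restriction.
\end{rmk}

The rearrangement method of \cite{CL} was carried over to the half cylinder by Choi--Jeong--Lim \cite{CJL}. Recently, Binz--Coiculescu \cite[Sec.~7]{BC} used the distribution function and truncated moments of inertia to prove uniqueness of weak solutions starting from possibly unbounded monotone profiles.

\subsection{Key ideas}

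Let $\Omega_t$ be a vortex patch. Sideris--Vega \cite{SV}, building on Dritschel \cite{Dr}, used the conserved quantity
\[
\int_{\Omega_t\triangle B_r}\big||x|^2-r^2\big|\,dx
\]
to control the area of the symmetric difference $\Omega_t\triangle B_r$; this identity is also recalled in \cite[Sec.~1.2]{CL}. For a general vorticity, we form this quantity for each level set, taking for $B_r$ the corresponding level set of $\zeta$, and integrate over all levels. A single level no longer gives a conserved quantity, but the integral $E$ does.

The functional $E$ is not new. It is the impulse--Casimir invariant of Arnold's method \cite{Ar}, and versions of it appear in McIntyre--Shepherd \cite{MS} and in \cite{Dr}, where it bounds the mean displacement of vorticity contours. Our area estimate (Lemma \ref{lemarea}) is a case of the bathtub principle \cite[Sec.~1.14]{LL} and is essentially \cite[Lemma 2]{SV}. Level-by-level estimates also underlie the $L^1$ bounds in \cite{MP,Le,CL}, and the idea of cutting off large values of $\omega$ is taken from \cite{CL}.

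The simplification comes from two observations. First, $E$ compares level sets of \textit{different} areas, so we can compare $\omega(t)$ with $\zeta$ directly. The proofs in \cite{CL,Le} pass through the symmetric-decreasing rearrangement of $\omega_0$. They therefore need a refined rearrangement inequality, the nonexpansivity of rearrangement, and bounds on the errors caused by the mismatch between that rearrangement and $\zeta$. None of these steps occurs here.

Second, $E(f)$ and $J(|f-\zeta|)$ are integrals over the \textit{same} region, with weights $||x|^2-r^2|$ and $|x|^2$. The area estimate applies to both weights, so each of the two quantities controls the other (Lemma \ref{lemJ}). We use this in one direction at time $0$ and in the other at time $t$. It replaces both the tail estimates of \cite{CL}, which are the source of the sixth moment, and the compactness argument of \cite{Le}.

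In Section \ref{sec2} we define $E$ and show that it is conserved. In Section \ref{sec3} we compare it with the two parts of the $J_p$-norm and deduce both theorems.

\section{Conserved quantity}\label{sec2}

From now on we fix $p\in[1,\infty)$, $M>0$, and a monotone profile $\zeta\le M$. For each $s>0$, the set $\{\zeta>s\}$ is a disk centered at the origin (open or closed, possibly empty) with finite radius $r(s)\ge0$.

\begin{defn}
For an admissible function $f$, we set
\[
\Sigma_s:=\{f>s\}\,\triangle\,\{\zeta>s\},\qquad
E(f):=\int_0^\infty\!\!\int_{\Sigma_s}\big||x|^2-r(s)^2\big|\,dx\,ds.
\]
\end{defn}

A point $x$ belongs to $\Sigma_s$ exactly when $s$ lies between $f(x)$ and $\zeta(x)$, up to endpoints. Hence Tonelli's theorem gives
\begin{equation}\label{cake}
\begin{gathered}
\|f-\zeta\|_{L^1}=\int_0^\infty|\Sigma_s|\,ds,\qquad
\|\min\{f,M\}-\zeta\|_{L^1}=\int_0^M|\Sigma_s|\,ds,\\
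J(|f-\zeta|)=\int_0^\infty\!\!\int_{\Sigma_s}|x|^2\,dx\,ds.
\end{gathered}
\end{equation}
In the same way,
\begin{equation}\label{cakeJ}
J(f)=\int_0^\infty\!\!\int_{\{f>s\}}|x|^2\,dx\,ds,\qquad J(\zeta)=\frac\pi2\int_0^\infty r(s)^4\,ds.
\end{equation}

\begin{lem}[Conservation]\label{lemcons}
For admissible $\omega_0$, the solution of \eqref{euler} satisfies $E(\omega(t))=E(\omega_0)<\infty$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $f$ be admissible, fix $s>0$, and write $r=r(s)$. The function $|x|^2-r^2$ is nonpositive on $\{\zeta>s\}$ and nonnegative elsewhere, so
\[
\int_{\Sigma_s}\big||x|^2-r^2\big|\,dx
=\int_{\R^2}\big(1_{\{f>s\}}-1_{\{\zeta>s\}}\big)\big(|x|^2-r^2\big)\,dx
=\int_{\{f>s\}}|x|^2\,dx-r^2|\{f>s\}|+\frac\pi2r^4.
\]
We move the negative term to the left and integrate in $s$. By \eqref{cakeJ},
\[
E(f)+\int_0^\infty r(s)^2\,|\{f>s\}|\,ds=J(f)+J(\zeta).
\]
The right-hand side is finite, hence so are both nonnegative terms on the left. For $f=\omega(t)$, every term other than $E(f)$ is independent of $t$ by \eqref{laws}.
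\end{proof}

\section{Stability estimate}\label{sec3}

\subsection{Area estimate}

\begin{lem}\label{lemarea}
For every set $S\subset\R^2$ of finite measure and every $c\ge0$,
\[
|S|^2\le4\pi\int_S\big||x|^2-c\big|\,dx.
\]
\end{lem}

\begin{proof}
The set $\{||x|^2-c|\le h\}$ is an annulus or a disk of area at most $2\pi h$. Therefore
\[
\int_S\big||x|^2-c\big|\,dx=\int_0^\infty\Big|S\cap\big\{\big||x|^2-c\big|>h\big\}\Big|\,dh
\ge\int_0^{|S|/(2\pi)}\big(|S|-2\pi h\big)\,dh=\frac{|S|^2}{4\pi}.\qedhere
\]
\end{proof}

We apply the lemma to $S=\Sigma_s$, once with $c=r(s)^2$ and once with $c=0$, and integrate in $s$. For every admissible $f$, this gives
\begin{equation}\label{key}
\int_0^\infty|\Sigma_s|^2\,ds\le4\pi\min\big\{E(f),\,J(|f-\zeta|)\big\}.
\end{equation}

\subsection{Comparison with the norm}

Each part of the $J_p$-norm is now estimated by \eqref{key} and one use of the Cauchy--Schwarz inequality.

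\begin{lem}\label{lemLp}
Every admissible $f$ satisfies
\[
\|f-\zeta\|_{L^p}\le\|(f-M)_+\|_{L^p}+(M+4\pi)\,E(f)^{\frac1{2p}}.
\]
\end{lem}

\begin{proof}
Write $f-\zeta=(f-M)_++g$ with $g:=\min\{f,M\}-\zeta$. Then $|g|\le M$, and \eqref{cake} and \eqref{key} give
\[
\|g\|_{L^1}=\int_0^M|\Sigma_s|\,ds\le\sqrt{4\pi ME(f)}.
\]
Hence
\[
\|g\|_{L^p}\le M^{1-\frac1p}\|g\|_{L^1}^{\frac1p}\le M^{1-\frac1{2p}}(4\pi)^{\frac1{2p}}E(f)^{\frac1{2p}}\le(M+4\pi)\,E(f)^{\frac1{2p}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lemJ}
Every admissible $f$ satisfies
\begin{equation}\label{twosided}
\big|E(f)-J(|f-\zeta|)\big|\le\int_0^\infty r(s)^2\,|\Sigma_s|\,ds\le\sqrt{8J(\zeta)\min\big\{E(f),\,J(|f-\zeta|)\big\}}.
\end{equation}
\end{lem}

\begin{proof}
The weights $||x|^2-r(s)^2|$ and $|x|^2$ differ by at most $r(s)^2$. In view of \eqref{cake}, this is the first inequality. The second follows from the Cauchy--Schwarz inequality, \eqref{key}, and the identity $\int_0^\infty r(s)^4\,ds=2J(\zeta)/\pi$ in \eqref{cakeJ}.
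\end{proof}

\subsection{Stability in $J_p$}

\begin{prop}\label{propmain}
Set $C_0:=M+4\pi+\sqrt{8J(\zeta)}$. For admissible $\omega_0$, the solution of \eqref{euler} satisfies
\begin{equation}\label{main}
\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_p}\le\|\omega_0-\zeta\|_{L^p}+C_0\Big[E(\omega_0)^{\frac1{2p}}+E(\omega_0)\Big].
\end{equation}
\end{prop}

\begin{proof}
Let $E_0:=E(\omega_0)$. Lemmas \ref{lemLp} and \ref{lemJ} with $f=\omega(t)$, together with Lemma \ref{lemcons}, give
\[
\|\omega(t)-\zeta\|_{J_p}\le\|(\omega(t)-M)_+\|_{L^p}+(M+4\pi)E_0^{\frac1{2p}}+E_0+\sqrt{8J(\zeta)E_0}.
\]
By the conservation of level set measures in \eqref{laws}, the first term on the right equals $\|(\omega_0-M)_+\|_{L^p}$. This is at most $\|\omega_0-\zeta\|_{L^p}$ because $\zeta\le M$. Finally, $E_0^{1/2}\le E_0^{1/(2p)}+E_0$.
\end{proof}

It remains to bound $E(\omega_0)$ in terms of $d:=\|\omega_0-\zeta\|_{J_p}$. The two inequalities in \eqref{twosided}, with $f=\omega_0$, give the two theorems.

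\begin{proof}[Proof of Theorem \ref{thmA}]
Here $r(s)\le R$ for all $s>0$. The first inequality in \eqref{twosided}, together with \eqref{cake} and \eqref{L1Jp}, yields
\[
E(\omega_0)\le J(|\omega_0-\zeta|)+R^2\|\omega_0-\zeta\|_{L^1}\le(1+\pi R^2)\,d.
\]
Since $J(\zeta)\le\pi MR^4/2$, the estimate \eqref{main} proves the theorem with
\[
C=1+(1+\pi R^2)\big(M+4\pi+2R^2\sqrt{\pi M}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Set $\kappa:=1+\sqrt{8L}$. By \eqref{twosided},
\[
E(\omega_0)\le d+\sqrt{8Ld}\le\kappa\max\{d^{\frac12},d\}.
\]
So the bracket in \eqref{main} is at most $2\kappa d^{1/(4p)}$ when $d\le1$, and at most $2\kappa d$ when $d\ge1$. This proves the theorem with $C=1+2\kappa\big(M+4\pi+\sqrt{8L}\big)$.
\end{proof}

\end{document}
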